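\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\AGL}{\mathsf{AGL}}
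\newcommand{\PSU}{\mathsf{PSU}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sz}{\mathsf{Sz}}
\newcommand{\Ree}{\mathsf{Ree}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nsim}{\not\sim}
\DeclareMathOperator{\Sym}{Sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\numberwithin{equation}{section}

\title{Finite local Moufang sets and rank one groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a local Moufang set with finite non-trivial equivalence classes is finite.
If its root groups are nilpotent and its residue is proper, then its little projective group is an extension of a $p$-group by a rank one group of Lie type in characteristic $p$, unless the residue is the projective line over $\F_4$; for that residue, we construct exceptions using quaternions.
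Conversely, every such extension embeds with $p$-power index in such a little projective group, and without nilpotency, every finite group occurs inside a root group.
\end{abstract}

\section{Introduction}

A \emph{Moufang set}, in the sense of J.~Tits \cite{Tit92}, is a doubly transitive permutation group in which each point stabilizer has a distinguished normal subgroup, the \emph{root group}, acting regularly on the other points. It is \emph{proper} if the group generated by the root groups is not sharply $2$-transitive. The finite Moufang sets were determined by M.~Suzuki, E.~Shult, and C.~Hering, W.~Kantor and G.~Seitz \cite{Suz64,Shu72,HKS72}. The proper ones belong to the groups $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ and $\Ree(q)$. In particular, their root groups are $p$-groups for some prime $p$, which we call the \emph{characteristic}.

To include groups like $\PSL_2(R)$ for a local ring $R$, T.~De Medts and E.~Rijcken introduced \emph{local Moufang sets} \cite{DR15}. Here the underlying set carries an equivalence relation, and the classes form an ordinary Moufang set, the \emph{residue}. They characterized the examples coming from local rings and from local Jordan pairs by means of additional identities \cite{DR15,DR16}, and Rijcken constructed Hermitian examples \cite{Rij17}. In this paper we ask what remains of the theorem of Suzuki, Shult and Hering--Kantor--Seitz in the local setting, when no additional identities are assumed.

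Our main result (Theorem~\ref{thm:main}) concerns finite local Moufang sets with nilpotent root groups and proper residue of characteristic $p$. If the residue is not $\PP^1(\F_4)$, then the root groups are $p$-groups, and the group $G$ they generate satisfies
\[
G/O_p(G)\cong \SL_2(q),\ \PSL_2(q),\ \SU_3(q),\ \PSU_3(q),\ \Sz(q)\ \text{ or }\ \Ree(q).
\]
Thus $G$ has the same shape as a rank one group over a finite local ring, although no ring is given. The residue $\PP^1(\F_4)$ is a true exception: it admits the root groups $Q_8\times(\Z/r\Z)^4$ for every odd prime $r$.

Section~\ref{se:2} contains the definitions, and a proof that finiteness only needs to be assumed for the classes: if they have $m$ points, with $1<m<\infty$, then there are at most $m^{m+1}+1$ of them (Theorem~\ref{thm:finite}). In Section~\ref{se:3} we construct local Moufang sets from invariant families of pairwise complementary subgroups. Such families are familiar from translation nets \cite{Spr82}. We obtain the exceptional examples, and we show that over any finite residue, any finite group can be placed inside a root group (Theorem~\ref{thm:wreath}). So nilpotency is not automatic, in contrast with the case of proper finite Moufang sets.

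Section~\ref{se:4} provides two tools. The first attaches to a Sylow subgroup a smaller local Moufang set with the same residue. The second deals with modules that are spanned by the fixed vectors of two root groups; this situation is reminiscent of T.~Ostrom's work on homologies of translation planes \cite{Ost73}. In the last section we combine these tools to find exactly which primes can divide the order of a nilpotent root group (Theorem~\ref{thm:primes}), without using any classification theorem. We then deduce the main result and a converse (Theorem~\ref{thm:converse}).

These results have two limitations. They give a structure theorem rather than a list of isomorphism types; the converse shows that arbitrary $p$-groups would enter into such a list. They also leave open the problem, recalled in \cite{DR15}, whether infinite special Moufang sets have abelian root groups.

\section{Definitions and basic properties}\label{se:2}

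\subsection{Local Moufang sets and Moufang actions}

\begin{notation}\leavevmode
\begin{itemize}
\item Groups act on the right, and $g^h=h^{-1}gh$. Stabilizers of points are indicated by subscripts.
\item If $\sim$ is an equivalence relation on $X$, then $\ov{x}$ is the class of $x$ and $\ov{X}$ is the set of classes.
\item For a prime $p$, a $p'$-group is a finite group of order prime to $p$, and $O_p(G)$ is the largest normal $p$-subgroup of the finite group $G$.
\end{itemize}
\end{notation}

It will be convenient to allow actions that are not faithful.

\begin{definition}
A \emph{Moufang action} of a group $\Gamma$ is an action on a set $X$ preserving an equivalence relation $\sim$ with at least three classes, together with subgroups $U_x\leq\Gamma_x$ for $x\in X$, the \emph{root groups}, such that the following hold for all $x\in X$.
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=10ex]
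\item $U_x$ is sharply transitive on $X\setminus\ov{x}$.\label{A1}
\item The group $\ov{U_x}$ induced by $U_x$ on $\ov{X}$ is sharply transitive on $\ov{X}\setminus\{\ov{x}\}$.\label{A2}
\item $U_x^g=U_{xg}$ for all $g\in\Gamma$.\label{A3}
\end{enumerate}
If the action is faithful and $\Gamma$ is generated by the root groups, we speak of a \emph{local Moufang set} with \emph{little projective group} $\Gamma$.
\end{definition}

The definition in \cite{DR15} also requires that $\ov{U_x}$ depends only on $\ov{x}$. This follows from the other axioms, by Lemma~\ref{lem:basic}\ref{b1} below. Hence the groups $\ov{U_x}$ form a Moufang set on $\ov{X}$, the \emph{residue}. By \ref{A1}, each root group acts faithfully. Every Moufang action therefore yields a local Moufang set with isomorphic root groups and the same residue, by taking the images of the $U_x$ in $\Sym(X)$.

\begin{notation}
Given a Moufang action of $\Gamma$, we use the following notation.
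\begin{itemize}
\item $K$ is the kernel of the action of $\Gamma$ on $\ov{X}$.
\item $U_x^\circ:=U_x\cap K$ and $U_x^\times:=U_x\setminus U_x^\circ$.
\item $m:=\abs{U_x^\circ}$ and $n:=\abs{\ov{U_x}}$.
\item $0$ and $\infty$ are two fixed inequivalent points.
\end{itemize}
\end{notation}

The next lemma is essentially contained in \cite[\S\S2--3]{DR15}. It shows in particular that there are $n+1$ classes, each with $m$ points.

\begin{lemma}\label{lem:basic}
Consider a Moufang action of $\Gamma$, and let $x\nsim y$.
\begin{enumerate}
\item $U_x^\circ$ is sharply transitive on $\ov{y}$, and $\ov{U_y}$ depends only on $\ov{y}$.\label{b1}
\item $\langle U_x,U_y\rangle$ contains all root groups, and is transitive on ordered pairs of inequivalent points.\label{b2}
\item $\Gamma_x=U_x\rtimes\Gamma_{x,y}$ and $K=K_yU_x^\circ$.\label{b3}
\item $[K_x,U_x]\leq U_x^\circ$.\label{b4}
\end{enumerate}
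\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item Let $y'\sim y$. The unique $u\in U_x$ with $yu=y'$ fixes $\ov{y}$, so it lies in $K$ by \ref{A2}. Hence $U_{y'}=U_y^u$ and $U_y$ induce the same group on $\ov{X}$.
\item Every point lies in $yU_x$ or in $xU_y$, so the first claim follows from \ref{A3}. Any two points are inequivalent to a common third point, so the group is transitive on $X$. Now apply \ref{A1}.
\item This follows from \ref{A1}, \ref{A3} and \ref{b1}.
\item The group $K_x$ normalizes $U_x$, and $U_x$ normalizes $K$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
Let $R$ be a finite commutative local ring with maximal ideal $\mathfrak{m}$ and residue field $\F_q$. The action of $\PSL_2(R)$ on $\PP^1(R)$ is a local Moufang set with residue $\PP^1(\F_q)$ and root groups isomorphic to $(R,+)$; see \cite{DR15}. Here $n=q$ and $m=\abs{\mathfrak{m}}$ are powers of the same prime.
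\end{example}

\subsection{Finite classes}

A local ring with a finite non-zero maximal ideal is finite. The corresponding statement holds for all local Moufang sets.

\begin{theorem}\label{thm:finite}
Let $\M$ be a local Moufang set with $1<m<\infty$. Then $n\leq m^{m+1}$. In particular, $\M$ is finite.
\end{theorem}
\begin{proof}
Suppose that $n>m^{m+1}$, where $n$ may be infinite. Fix $1\neq z\in U_0^\circ$. We will choose $a_1,\dots,a_m\in U_\infty$ such that, with $k_j:=z^{a_j}z^{-1}$,
\begin{itemize}
\item $a_j$ fixes the point $\infty z$ and commutes with $k_1,\dots,k_{j-1}$;
\item $a_ia_{i+1}\cdots a_j\in U_\infty^\times$ whenever $i\leq j$.
\end{itemize}
Note that the first condition implies $k_j\in K_\infty$.

Assume that $a_1,\dots,a_{j-1}$ have been chosen. The $U_\infty$-orbit of $\infty z$ lies in $\ov{\infty}$, so it has at most $m$ points. By Lemma~\ref{lem:basic}\ref{b4}, each of $k_1,\dots,k_{j-1}$ has at most $m$ conjugates under $U_\infty$. The first condition therefore defines a subgroup of index at most $m^j$ in $U_\infty$, and the image of this subgroup in $\ov{U_\infty}$ has more than $m$ elements. The second condition excludes at most $j\leq m$ elements of $\ov{U_\infty}$. So $a_j$ exists.

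Induction on $j$ now gives
\[
z^{a_{i+1}\cdots a_j}=k_{i+1}\cdots k_j\,z\qquad(0\leq i<j\leq m).
\]
The $m+1$ points $0\cdot k_{i+1}\cdots k_m$, for $0\leq i\leq m$, all lie in $\ov{0}$. Two of them coincide, so $k_{i+1}\cdots k_j$ fixes $0$ for some $i<j$. Put $a:=a_{i+1}\cdots a_j$. Then $z^a$ is a non-trivial element of $U_{0a}$ fixing $0$. But $0a\nsim0$ because $a\in U_\infty^\times$, and this contradicts \ref{A1}.
\end{proof}

\section{Constructing local Moufang sets}\label{se:3}

\subsection{Extension by an invariant net}

\begin{construction}\label{constr}
We start with a Moufang action of $\Gamma$ on $X$, a group $V$ on which $\Gamma$ acts by automorphisms, and subgroups $V_x\leq V$ for $x\in X$, such that
\begin{enumerate}[label=\textnormal{(N\arabic*)},leftmargin=10ex]
\item $V_x^g=V_{xg}$ for all $x\in X$ and $g\in\Gamma$;\label{N1}
\item $V=V_xV_y$ and $V_x\cap V_y=1$ whenever $x\nsim y$.\label{N2}
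\end{enumerate}
Let $X':=\{(x,V_xv)\mid x\in X,\ v\in V\}$, and call two points of $X'$ equivalent if their first coordinates are. The group $\Gamma':=\Gamma\ltimes V$ acts transitively on $X'$ by
\[
(x,V_xv)\cdot gw:=(xg,\,V_{xg}v^gw)\qquad(g\in\Gamma,\ w\in V).
\]
The stabilizer of $(x,V_x)$ is $\Gamma_xV_x$, and $U_xV_x$ is a normal subgroup of it. We take $(U_xV_x)^v$ as the root group at $(x,V_xv)$.
\end{construction}

\begin{proposition}\label{prop:constr}
Construction~\ref{constr} gives a Moufang action of $\Gamma'$ with the same residue as the given one. If $\Gamma$ is generated by its root groups and acts faithfully on $V$, then it gives a local Moufang set with little projective group $\Gamma\ltimes V$.
\end{proposition}
\begin{proof}
The root groups are well defined and satisfy \ref{A3}, by the description of the stabilizers and \ref{N1}. If $y\nsim x$, then $V_x$ is sharply transitive on the right cosets of $V_y$, by \ref{N2}. Together with \ref{A1} for $U_x$, this gives \ref{A1} for $U_xV_x$. Since $V$ fixes all classes, \ref{A2} holds and the residue is unchanged.

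The new root groups generate a group containing $V=V_0V_\infty$ and all $U_x$. Let $N$ be the kernel of the action on $X'$. Then $N\leq\Gamma V_0\cap\Gamma V_\infty=\Gamma$, so $[N,V]\leq N\cap V=1$. The last statement follows.
\end{proof}

\subsection{Nilpotent root groups involving a new prime}

If $U_x$ centralizes $V_x$, then the new root group is the direct product $U_x\times V_x$. We give examples in which $\abs{V_x}$ is prime to $n$.

\begin{example}\label{ex:plane}
Let $F$ be a finite field, and let $\Delta\leq\PGL_2(F)$ be sharply $2$-transitive on an invariant subset $X\subseteq\PP^1(F)$ with $\abs{X}\geq3$. We take equality as the equivalence relation. Let $\Gamma$ be the preimage of $\Delta$ in $\GL_2(F)$, let $V=F^2$, and let $V_x$ be the one-dimensional subspace $x$. The pointwise stabilizer $U_x$ of $V_x$ in $\Gamma$ maps isomorphically onto $\Delta_x$, so we have a Moufang action. Construction~\ref{constr} produces root groups $\Delta_x\times(F,+)$. We can make the following choices.
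\begin{itemize}
\item $X$ consists of three points and $\Delta\cong S_3$. Here $n=2$.
\item $X=\{0,1,\omega,\omega^2\}$, where $\omega\in F$ has multiplicative order $3$, and $\Delta\cong A_4$ is generated by $t\mapsto\omega t$ and the projectivities inducing the double transpositions of $X$. Here $n=3$.
\item $X=F$ with $\abs{F}\geq3$, and $\Delta=\AGL_1(F)$. Here $n+1=\abs{F}$.
\end{itemize}
\end{example}

None of these residues is proper. The next example has a proper residue. The underlying linear group is obtained by reduction from a quaternionic reflection group of rank two; see \cite{Coh80} for those groups.

\begin{example}\label{ex:quat}
Let $r$ be an odd prime, let $D$ be the ring $\Z\oplus\Z i\oplus\Z j\oplus\Z k$ of integral quaternions reduced modulo $r$, and let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}\leq D^\times$. In the left module $V=D^2$, consider the set $X$ of the ten submodules
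\[
L:=D(0,1),\qquad L':=D(1,0),\qquad L_q:=D(q,1)\quad(q\in Q_8).
\]
We divide $X$ into the five classes $\{L,L'\}$ and $\{L_q,L_{-q}\}$. Put
\[
U:=\left\{\begin{pmatrix}q&0\\0&1\end{pmatrix}\;\middle|\;q\in Q_8\right\},\qquad
t:=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad \Gamma:=\langle U,t\rangle\leq\GL_2(D).
\]
The group $U$ fixes $L$ pointwise, stabilizes $L'$, and is sharply transitive on the $L_q$. It induces a regular Klein four-group on the four classes $\{L_q,L_{-q}\}$. The matrix $t$ interchanges $L$ with $L_{-1}$ and $L'$ with $L_1$. For $q\neq\pm1$ it maps $L_q$ to $L_{-q}$, because $(q+1,q-1)=(q-1)(-q,1)$ and $q-1$ is invertible. Hence $\Gamma$ is transitive on $X$ and preserves the equivalence relation.

An element of $\Gamma_L$ also stabilizes $L'$, so it is a diagonal matrix with entries $a,d\in D^\times$. It maps $L_q$ to $D(d^{-1}qa,1)$, so $d^{-1}Q_8a=Q_8$. In particular $d^{-1}a\in Q_8$, and hence $a^{-1}Q_8a=Q_8$. Thus $U$ is normal in $\Gamma_L$, and $U_{Lg}:=U^g$ defines a Moufang action. Its residue has five points and Klein four-groups as root groups, so it is $\PP^1(\F_4)$, with group $A_5\cong\PSL_2(4)$.

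Since $V=L\oplus L_1$, Lemma~\ref{lem:basic}\ref{b2} shows that the submodules $V_x:=x$ satisfy \ref{N1} and \ref{N2}. We obtain a finite local Moufang set with residue $\PP^1(\F_4)$ and nilpotent root groups
\[
Q_8\times(\Z/r\Z)^4 .
\]
\end{example}

\subsection{Arbitrary groups inside root groups}

We first need nets built from an arbitrary group. The matchings used in the following proof are those of the classical perfect one-factorization of the complete graph on $\ell+1$ vertices.

\begin{lemma}\label{lem:net}
Let $S$ be a finite group and $\ell$ an odd prime. The group $E=S^{\ell-1}$ has subgroups $E_i\cong S^{(\ell-1)/2}$, for $i\in\F_\ell$, such that $E=E_iE_j$ and $E_i\cap E_j=1$ for all $i\neq j$.
\end{lemma}
\begin{proof}
View $E$ as the group of maps $f\colon\F_\ell\to S$ with $f(0)=1$, and let
\[
E_i:=\{f\in E\mid f(i-t)=f(t)\text{ for all }t\in\F_\ell\}.
\]
The map $t\mapsto i-t$ has $(\ell+1)/2$ orbits, so $E_i\cong S^{(\ell-1)/2}$. An element of $E_i\cap E_j$ is invariant under translation by $i-j$. It is therefore constant, and hence trivial. Comparing orders gives $E=E_iE_j$.
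\end{proof}

All wreath products below are taken with respect to the regular action.

\begin{theorem}\label{thm:wreath}
Consider a Moufang action of a finite group $\Gamma$ generated by its root groups, and let $S\neq1$ be a finite group. Then there is a finite local Moufang set with the same residue, whose little projective group is $S^d\wr\Gamma$ for some $d\geq1$. Its root groups are extensions of a direct power of $S$ by $U_\infty$, and they contain $S\wr U_\infty$.
\end{theorem}
\begin{proof}
Choose an odd prime $\ell\geq\abs{\ov{X}}$, identify $\ov{X}$ with a subset of $\F_\ell$, and take $E$ and $E_i$ as in Lemma~\ref{lem:net}. Let $V$ be the group of all maps $f\colon\Gamma\to E$, with the faithful action $f^g(h):=f(gh)$. Put
\[
V_x:=\{f\in V\mid f(h)\in E_{\ov{xh}}\text{ for all }h\in\Gamma\}.
\]
Then \ref{N1} holds. If $x\nsim y$, then $\ov{xh}\neq\ov{yh}$ for all $h$, so \ref{N2} holds coordinate by coordinate. By Proposition~\ref{prop:constr}, we get a local Moufang set with little projective group $\Gamma\ltimes V=E\wr\Gamma$. The group $V_\infty$ is a direct power of $S$. Its elements supported on $U_\infty$ generate, together with $U_\infty$, a copy of $E_{\ov{\infty}}\wr U_\infty$.
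\end{proof}

\section{Sylow subgroups and modules}\label{se:4}

\subsection{The Moufang action of a Sylow normalizer}

\begin{proposition}\label{prop:sylow}
Let $\M$ be a finite local Moufang set with little projective group $G$. Let $r$ be a prime such that each $U_x^\circ$ has a normal Sylow $r$-subgroup $R_x$. Let $P$ be a Sylow $r$-subgroup of $K$, and put
\[
Y:=\{x\in X\mid P_x\text{ is a Sylow $r$-subgroup of }K_x\}.
\]
\begin{enumerate}
\item $Y$ meets every class. For inequivalent $x,y\in Y$, we have $P=P_xR_y$ and $P_x=R_xP_{x,y}$.\label{s1}
\item The groups $U_x':=N_{U_x}(P)$, for $x\in Y$, define a Moufang action of $N_G(P)$ on $Y$, with the same residue as $\M$.\label{s2}
\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item For any $x\in X$, a Sylow $r$-subgroup of $K_x$ has a $K$-conjugate inside $P$. So $Y$ meets $\ov{x}$. Now let $x,y\in Y$ be inequivalent. Since $R_x$ is a normal $r$-subgroup of $K_x$, it lies in $P_x$. The length of the orbit $yP$ is the $r$-part of $\abs{K:K_y}=m$, which is $\abs{R_x}$. As $R_x$ acts freely on $\ov{y}$, it is transitive on $yP$. This gives $P_x=R_xP_{x,y}$ and $P=P_yR_x$. By symmetry, $P=P_xR_y$.

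\item The group $N_G(P)$ preserves $Y$, and \ref{A3} is clear. Let $x,y,y'\in Y$ with $y,y'\nsim x$, and let $u\in U_x$ be the element with $yu=y'$. We claim that $u$ normalizes $P$.

The groups $P_{x,y}^u$ and $P_{x,y'}$ both lie in $G_{x,y'}$. By \ref{s1}, both have image $P_xU_x/U_x$ in $G_x/U_x$. Since $G_{x,y'}$ maps injectively to this quotient, they are equal. Hence
\[
P^u=(R_xP_{x,y}R_y)^u=R_xP_{x,y'}R_{y'}=P .
\]
So $U_x'$ is sharply transitive on $Y\setminus\ov{x}$. Since $Y$ meets every class, $U_x'$ induces all of $\ov{U_x}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Modules spanned by fixed vectors}

Throughout this subsection, we consider a Moufang action of a finite group $\Gamma$ generated by its root groups. We let $V$ be a finite-dimensional $\Gamma$-module over an algebraically closed field of characteristic $r>0$, and we write $C_x:=C_V(U_x)$ and $A_x:=[V,U_x]$. We assume the following.
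\begin{enumerate}[label=\textnormal{(V\arabic*)},leftmargin=10ex]
\item Each $U_x$ induces an $r'$-group on $V$.\label{V1}
\item $V\neq0$, and $V=C_x\oplus C_y$ whenever $x\nsim y$.\label{V2}
\end{enumerate}

\begin{notation}\leavevmode
\begin{itemize}
\item By \ref{V1}, $V=C_x\oplus A_x$. We let $e_x$ be the projection onto $C_x$ with kernel $A_x$. Then $e_{xg}=g^{-1}e_xg$ for $g\in\Gamma$, and $ue_x=e_x$ for $u\in U_x$.
\item By \ref{V2}, the map $c\mapsto c(1-e_\infty)$ is an isomorphism $C_0\to A_\infty$. We let $\rho$ be the representation of $U_\infty$ on $C_0$ obtained by transport, so that
\[
c\rho(u)(1-e_\infty)=c(1-e_\infty)u\qquad(c\in C_0,\ u\in U_\infty).
\]
\item We put $w_u:=\rho(u)+\rho(u)^{-1}$.
\item We let $\nu$ be the endomorphism $c\mapsto c(1-e_\infty)e_0$ of $C_0$.
\end{itemize}
\end{notation}

The point of the next identity is that $\nu$ does not depend on $u$.

\begin{lemma}\label{lem:key}
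For all $u\in U_\infty^\times$, we have $(2-w_u)(1-\nu)\nu=\nu$.
\end{lemma}
\begin{proof}
Let $T_u$ be the endomorphism $c\mapsto cue_0$ of $C_0$. Since $cu=ce_\infty+c\rho(u)(1-e_\infty)$, we have
\[
T_u=1+(\rho(u)-1)\nu .
\]
As $0u\nsim0$, there is a $\gamma\in U_0$ with $\infty\gamma=0u$. Hence $u^{-1}e_0u=\gamma^{-1}e_\infty\gamma$, and for $c\in C_0$ we get
\[
cT_{u^{-1}}T_u=cu^{-1}e_0ue_0=c\gamma^{-1}e_\infty\gamma e_0=ce_\infty e_0=c(1-\nu).
\]
The same holds with $u^{-1}$ in place of $u$, so
\[
T_{u^{-1}}T_u=T_uT_{u^{-1}}=1-\nu .
\]
In particular $T_u$ commutes with $\nu$, that is, $\nu(\rho(u)-1)\nu=(\rho(u)-1)\nu^2$. Expanding the product now gives
\[
1-\nu=T_{u^{-1}}T_u=1+(w_u-2)\nu+(2-w_u)\nu^2,
\]
which is the required identity.
\end{proof}

We treat the cases $\nu\neq0$ and $\nu=0$ separately.

\begin{lemma}\label{lem:nonzero}
Assume that $\nu\neq0$ and $n\geq4$. Then $\ov{U_\infty}$ is a Klein four-group and $\rho(U_\infty)$ is not abelian.
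\end{lemma}
\begin{proof}
We write the endomorphisms of $C_0$ as matrices, and let them act on column vectors from the left. We abbreviate $\rho(u)v$ to $uv$. The column space of $\nu$ is non-zero and $\nu$-invariant, so it contains an eigenvector $v$ of $\nu$, say with eigenvalue $\alpha$. By Lemma~\ref{lem:key}, we have $(1-\alpha)(2-w_u)v=v$ for all $u\in U_\infty^\times$. Hence $\alpha\neq1$, and
\begin{equation}\label{eq:s}
w_uv=sv\qquad\text{for all }u\in U_\infty^\times,
\end{equation}
where $s:=2-(1-\alpha)^{-1}\neq2$.

Let $a,b\in U_\infty^\times$ be such that $ab$ and $ab^{-1}$ also lie in $U_\infty^\times$. Such pairs exist because $n\geq4$. We have
\[
w_{ab}+w_{ab^{-1}}=\rho(a)w_b+w_b\rho(a)^{-1}.
\]
Applying this to $v$, and using $a^{-1}v=sv-av$, we find $2sv=s\,av+s^2v-w_b\,av$. In other words,
\[
(w_b-s)\,av=s(s-2)v .
\]
By \ref{V1}, the matrix $w_b$ is diagonalizable, so the image and the kernel of $w_b-s$ intersect trivially. Since $v$ lies in the kernel, both sides vanish. As $s\neq2$, we conclude that
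\begin{equation}\label{eq:zero}
s=0,\qquad r\neq2,\qquad w_b\,av=0 .
\end{equation}

By \eqref{eq:s}, we now have $u^2v=-v$ for all $u\in U_\infty^\times$. If $u^2$ were also in $U_\infty^\times$, this would give both $u^4v=v$ and $u^4v=-v$. So $\ov{U_\infty}$ is an elementary abelian $2$-group. Therefore \eqref{eq:zero} applies to any $a,b\in U_\infty^\times$ with different images in $\ov{U_\infty}$, and for such elements
\begin{equation}\label{eq:anti}
abv=-(ab)^{-1}v=b^{-1}av=-bav .
\end{equation}
In particular, $\rho(U_\infty)$ is not abelian.

Suppose that $n\geq8$, and take $a,b,c\in U_\infty$ with independent images in $\ov{U_\infty}$. Applying \eqref{eq:anti} to the pairs $(a,bc)$, $(b,ca)$ and $(c,ab)$ gives
\[
abcv=-bcav=cabv=-abcv,
\]
which is impossible since $r\neq2$. Hence $n=4$.
\end{proof}

\begin{lemma}\label{lem:zero}
Assume that $\nu=0$. Then the residue is not proper, and $n+1$ is a power of $r$.
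\end{lemma}
\begin{proof}
We have $A_\infty=C_0(1-e_\infty)\subseteq\ker e_0=A_0$, and equality holds by dimension. The subspace $A:=A_0=A_\infty$ is invariant under $\Gamma=\langle U_0,U_\infty\rangle$, and $\Gamma$ acts trivially on $V/A$. Each $C_x$ maps isomorphically onto $V/A$.

Let $g\in\Gamma$ fix the classes $\ov{0}$ and $\ov{\infty}$. After multiplying $g$ by an element of $U_\infty^\circ$ and an element of $U_0^\circ$, we may assume that it fixes $0$ and $\infty$. It then stabilizes $C_0$ and $C_\infty$, so it acts trivially on both, and hence on $V$. Thus $C_{xg}=C_x$ for all $x$, and \ref{V2} gives $xg\sim x$. So $\Gamma$ induces a sharply $2$-transitive group on $\ov{X}$. The degree $n+1$ of such a group is a prime power, and it remains to show that $r$ divides it.

Let $\mathcal{C}:=\{C_x\mid x\in X\}$. Take a non-zero element of $V/A$, and add up its preimages in the members of $\mathcal{C}$. The sum is fixed by $\Gamma$, so it lies in $C_0\cap C_\infty=0$. Projecting back to $V/A$ shows that $r$ divides $\abs{\mathcal{C}}$.

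On the other hand, different classes contribute different members of $\mathcal{C}$, and each class contributes the same number. The members contributed by $\ov{0}$ form an orbit of $U_\infty^\circ$, whose length is prime to $r$ by \ref{V1}. Hence $r$ divides $n+1$.
\end{proof}

\section{Local Moufang sets with nilpotent root groups}\label{se:5}

\subsection{The primes dividing the order of a root group}

\begin{theorem}\label{thm:primes}
Let $\M$ be a finite local Moufang set with $n+1$ classes, and let $r$ be a prime not dividing $n$. Assume that $U_\infty=R_\infty\times Q_\infty$, where $R_\infty$ is a non-trivial $r$-group and $Q_\infty$ is an $r'$-group. Then one of the following holds:
\begin{enumerate}
\item $n\leq3$;\label{p1}
\item the residue is $\PP^1(\F_4)$ and $Q_\infty$ is not abelian;\label{p2}
\item the residue is not proper and $n+1$ is a power of $r$.\label{p3}
\end{enumerate}
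\end{theorem}
\begin{proof}
Write $U_x=R_x\times Q_x$ for each $x$. Since $r\nmid n$, we have $R_x\leq U_x^\circ$. We take $P$, $Y$ and $U_x'$ as in Proposition~\ref{prop:sylow}, and put $\Gamma:=\langle U_x'\mid x\in Y\rangle$. For $x\in Y$, we have $R_x\leq P$, so $U_x'=R_x\times Q_x'$ with $Q_x':=N_{Q_x}(P)$. Since $P_x$ normalizes $Q_x$ and $Q_x'$ normalizes $P$,
\begin{equation}\label{eq:cent}
[P_x,Q_x']\leq P\cap Q_x=1 .
\end{equation}

Consider the $\F_r\Gamma$-module $W:=P/\Phi(P)$, where $\Phi(P)$ is the Frattini subgroup. The group $R_x$ acts trivially on $W$, so $U_x'$ induces an $r'$-group. For inequivalent $x,y\in Y$ we have $P=P_xP_y$, and \eqref{eq:cent} gives
\begin{equation}\label{eq:sum}
W=C_W(U_x')+C_W(U_y').
\end{equation}

We claim that $\Gamma$ acts non-trivially on $W$. Otherwise $Q_x'$ centralizes $P$, by Burnside's theorem on coprime automorphisms. Choose $u\in Q_x'$ with $yu\nsim y$; this is possible since $Q_x'$ induces all of $\ov{U_x}$. Then $R_y=R_y^u=R_{yu}$ is a non-trivial subgroup of $U_{yu}$ fixing $y$, contrary to \ref{A1}.

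Let $V$ be the non-zero module obtained from $W/C_W(\Gamma)$ by extending scalars to an algebraic closure of $\F_r$. It satisfies \ref{V1}. By Maschke's theorem, the fixed space of $U_x'$ in $W/C_W(\Gamma)$ is $C_W(U_x')/C_W(\Gamma)$. The two summands in \eqref{eq:sum} intersect in $C_W(\Gamma)$, by Lemma~\ref{lem:basic}\ref{b2}, so $V$ also satisfies \ref{V2}.

We now apply Lemmas~\ref{lem:nonzero} and~\ref{lem:zero} to the Moufang action of $\Gamma$ on $Y$, which has the same residue as $\M$. If neither \ref{p1} nor \ref{p3} holds, then the root groups of the residue are Klein four-groups, and $Q_x'$ is not abelian. There is only one regular Klein four-group on four points, so the residue is $\PP^1(\F_4)$.
\end{proof}

\begin{remark}
The theorem applies to every prime $r\nmid n$ dividing the order of a nilpotent root group, and no pair $(n,r)$ can be removed from its conclusion. Example~\ref{ex:plane} realizes \ref{p1} for every $r\nmid n$, and \ref{p3} for every prime power $n+1\geq3$. Example~\ref{ex:quat} realizes \ref{p2} for every odd $r$.
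\end{remark}

\subsection{The structure of the little projective group}

We use two known results. The first is the classification of finite Moufang sets \cite{Suz64,Shu72,HKS72}, together with the identification of the groups of Ree type, completed in \cite{Bom80}. It states that a proper finite Moufang set is given by the usual doubly transitive action of one of
\[
\PSL_2(q)\ \ (q\geq4),\quad \PSU_3(q)\ \ (q\geq3),\quad \Sz(q)\ \ (q=2^{2k+1}\geq8),\quad \Ree(q)\ \ (q=3^{2k+1}\geq3).
\]
The root groups are the Sylow $p$-subgroups, where $q$ is a power of $p$. These groups are simple, except for $\Ree(3)$, which has $\PSL_2(8)$ as a normal subgroup of index $3$.

The second is the determination of their Schur multipliers \cite[\S6.1]{GLS98}. The only perfect central extensions of these simple groups by non-trivial $p'$-groups are $\SL_2(q)$ for odd $q$, and $\SU_3(q)$ for $q\equiv2\pmod 3$. The multiplier of $\PSL_2(8)$ is trivial.

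\begin{notation}
We let $\mathcal{L}_p$ be the class consisting of the groups $\PSL_2(q)$, $\SL_2(q)$, $\PSU_3(q)$, $\SU_3(q)$, $\Sz(q)$ and $\Ree(q)$, where $q$ is a power of $p$ in the ranges given above.
\end{notation}

\begin{theorem}\label{thm:main}
Let $\M$ be a local Moufang set whose classes are finite and have more than one point, and let $G$ be its little projective group. Assume that the root groups are nilpotent and that the residue is proper. If the residue is $\PP^1(\F_4)$, assume in addition that the root groups are abelian.

Then $\M$ is finite. If $p$ is the characteristic of the residue, then
\begin{enumerate}
\item the root groups are $p$-groups;\label{m1}
\item the classes are the orbits of $O_p(G)$;\label{m2}
\item $G/O_p(G)$ belongs to $\mathcal{L}_p$.\label{m3}
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:finite}, $\M$ is finite. So $n$ is a power of $p$, and $n\geq4$.
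\begin{enumerate}
\item A prime $r\neq p$ dividing $\abs{U_\infty}$ would satisfy the hypothesis of Theorem~\ref{thm:primes}. All three conclusions of that theorem are excluded by our assumptions.

\item Put $O:=O_p(G)$. The group $G/K$ is primitive of degree $n+1$, which is prime to $p$. It therefore has no non-trivial normal $p$-subgroup, and $O=O_p(K)$.

Let $x\in X$, and let $P$ be a Sylow $p$-subgroup of $K$ containing $U_x^\circ$. By \ref{m1}, the index $\abs{K:K_x}=m$ is a power of $p$, so $K=K_xP$. Since $K_x$ normalizes $U_x^\circ$, every $K$-conjugate of $U_x^\circ$ lies in $P$. Hence $U_x^\circ\leq O$ for all $x$, and $O$ is transitive on each class by Lemma~\ref{lem:basic}\ref{b1}.

\item For each $x$, we have $K=K_xO$ and $[K_x,U_x]\leq U_x^\circ\leq O$. Hence $Z:=K/O$ is central in $L:=G/O$. As $Z$ is abelian and $O_p(Z)=1$, it is a $p'$-group. The quotient $L/Z$ is the little projective group of the residue. Moreover, $L$ is generated by $p$-elements, so its abelian quotients are $p$-groups.

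If $L/Z$ is simple, then $L/[L,L]$ is a quotient of $Z$, and is therefore trivial. So $L$ is a perfect central extension by a $p'$-group, and $L\in\mathcal{L}_p$.

If $L/Z\cong\Ree(3)$, then the preimage of $\PSL_2(8)$ in $L$ is $Z\times S$, with $S\cong\PSL_2(8)$ normal in $L$. The group $L/S$ is a central extension of a cyclic group, so it is abelian, and hence a $3$-group. This forces $Z=1$.\qedhere
\end{enumerate}
\end{proof}

We finish by showing that conclusion \ref{m3} places the only restriction on the subgroups of such a little projective group.

\begin{theorem}\label{thm:converse}
Let $E$ be a finite group with $E/O_p(E)\in\mathcal{L}_p$. Then $E$ is isomorphic to a subgroup of $p$-power index in the little projective group of a finite local Moufang set whose root groups are $p$-groups and whose residue is proper.
\end{theorem}
\begin{proof}
The group $\Gamma:=E/O_p(E)$ is generated by its Sylow $p$-subgroups. With these as root groups, it has a Moufang action on the corresponding proper Moufang set. Let $S$ be a non-trivial finite $p$-group containing $O_p(E)$. Theorem~\ref{thm:wreath} gives a local Moufang set with this residue, whose root groups are $p$-groups and whose little projective group is $S^d\wr\Gamma$. By the theorem of Krasner and Kaloujnine \cite{KK51}, any extension of a group $N$ by a group $\Gamma$ embeds in $N\wr\Gamma$. Hence $E$ embeds in $S^d\wr\Gamma$, and the index is a power of $p$.
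\end{proof}

\end{document}
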